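\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BO}[1]{\mathcal{O}(#1)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Staged Self-Assembly of General Shapes,\\ Optimal up to Additive Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many stages are needed to assemble squares and scaled shapes from $t$ tile types in $b$ bins, up to an additive constant in the number of stages and in the number of bins.
For all $t$ and $b$ above a fixed constant, the optimum is
\[
\frac{\bigl(x-t\,(b+3\log t-4\log\log t\pm\BO{1})\bigr)^+}{b\,(b-\log b\pm\BO{1})}
+\bigl(\log^*\min(x,b)-\log^* t\bigr)^+\pm\BO{1}.
\]
This holds with $x=\log n$ for almost all $n\times n$ squares, and with $x$ the Kolmogorov complexity of $S$ for every shape $S$ that is not an enlargement of a smaller shape.
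The previous bounds, due to Chalk et al., differ by constant factors and by an additive $\BO{\frac{\log\log b}{\log t}}$, whose removal was left open.
We show that this term can be lowered to $\log^*b-\log^*t$ and in general no further, both with standard and with flexible glues.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{tile self-assembly}, introduced by Winfree~\cite{Win98} as a model of DNA nanotechnology, square tiles with glues on their sides stick together to form larger structures.
A tile system is a program for the shape it builds, and a basic question is how small that program can be.

\textbf{Staged tile assembly.}
The \emph{staged model} of Demaine et al.~\cite{DDF08} makes the laboratory protocol part of the program.
Assembly takes place in separate \emph{bins} over a sequence of \emph{stages}.
A \emph{mix graph} says which finished products of one stage are poured into which bins of the next.

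\textbf{Complexity in staged assembly.}
The cost of a staged system is measured by its number of tile types $t$, its number of bins per stage $b$, and its number of stages.
The usual benchmarks are $n\times n$ squares~\cite{RW00,ACGH01} and arbitrary shapes up to scale~\cite{SW07}.
Let $x$ be the number of bits of $n$ in the first case, and the Kolmogorov complexity $K(S)$ of the shape in the second.
Chalk, Martinez, Schweller, Vega, Winslow and Wylie~\cite{CMS} proved the bounds
\[
\mathcal{O}\Bigl(\frac{x-tb-t\log t}{b^2}+\frac{\log\log b}{\log t}\Bigr)
\qquad\text{and}\qquad
\Omega\Bigl(\frac{x-tb-t\log t}{b^2}\Bigr)
\]
on the number of stages.
The subtracted terms carry implicit constants, which differ between the two bounds.
They asked whether the additive term $\frac{\log\log b}{\log t}$ can be removed.

\textbf{Our results.}
Logarithms are binary, $z^+=\max(z,0)$, and $\log^*z$ is the number of logarithms needed to bring $z$ to at most $1$.
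Put
\begin{gather*}
P(t,b)=t\,(b+3\log t-4\log\log t),\qquad Q(b)=b\,(b-\log b),\\
\Delta(x,t,b)=\bigl(\log^*\min(x,b)-\log^*t\bigr)^+,\qquad
F(x,t,b)=\frac{(x-P(t,b))^+}{Q(b)}+\Delta(x,t,b).
\end{gather*}
Throughout, $c$ denotes an absolute constant, and ``sufficiently large'' means larger than an absolute constant.
We prove that for all sufficiently large $t$ and $b$, the minimum number of stages $s$ satisfies
\begin{equation}\label{eq:main}
F(x,t,b+c)-c\;\le\; s\;\le\; F(x,t,b-c)+c .
\end{equation}
The upper bound holds for every square and every shape.
The lower bound holds for almost all squares and for every shape that is not an enlargement of a smaller one.
For these targets, our construction therefore matches any staged system using the same number of tile types, $\BO{1}$ more bins and $\BO{1}$ more stages.

The tile types and their assignment to bins together hold about $P$ bits, and each stage of the mix graph holds about $Q$ bits.
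The term $\Delta$ is a start-up delay: the first stage has at most $2^t$ different bins, the second at most $2^{2^t}$, and so on.

Changing $b$ by a constant changes $1/Q$ by $\BO{b^{-3}}$.
It changes $(x-P)^+$ by $\BO{t}$, and only if $t=\BO{x/b}$.
So \eqref{eq:main} gives $s=F(x,t,b)\pm\BO{1+x/b^3}$.
In particular, the number of stages is determined up to an additive constant whenever $b\ge x^{1/3}$.

\textbf{Comparison with prior work.}
Consider squares built from a large constant number of tile types in $\sqrt{\log n}$ bins.
Demaine et al.~\cite{DDF08} use $\BO{\log\log n}$ stages and Chalk et al.~\cite{CMS} use $\BO{\log\log\log n}$, while their lower bounds are constant.
By \eqref{eq:main}, the answer is $\log^*n\pm\BO{1}$ for almost all $n$.
Thus the additive term cannot be removed, and neither earlier bound is tight.
To our knowledge the bounds of~\cite{CMS} were the best known, and the same gap appears in the later work on lines~\cite{CMS19}.
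Schweller's $\BO{\log^*n}$ bound~\cite{Sch26} concerns a different quantity, the number of tile types in one bin at a temperature that grows with $n$.

Several of our tools are borrowed.
Storing bits in the mix graph and replacing glues by geometry both go back to~\cite{DDF08}; for the latter see also~\cite{FPSS} and the wings of~\cite{CMS}.
The division into three sources of information is from~\cite{CMS}.
Bins with many terminal assemblies are exploited in~\cite{DEIW,SWW}.
We also use zig-zag growth~\cite{RW00}, base conversion~\cite{ACGH01}, block-by-block growth of shapes~\cite{SW07}, and the standard Hamiltonian cycle of a doubled shape (see~\cite{Sum}).

The main departure is that we do not concatenate the stored bits.
The system builds one assembly for every path in its own mix graph, and a Turing machine later reconstructs the system from these assemblies.
This lets all but $\BO{1}$ bins of a stage carry information.

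\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Glues} & \textbf{Shape} & \textbf{Upper bound} & \textbf{Thm.} & \textbf{Lower bound} & \textbf{Thm.}\\ \hline
Standard & $n\times n$ & $F(x,t,b-c)+c$ & \ref{thm:sq} & $F(x,t,b+c)-c$ & \ref{thm:sqlow}\\ \hline
Standard & Scaled & $F(x,t,b-c)+c$ & \ref{thm:sh} & $F(x,t,b+c)-c$ & \ref{thm:shlow}\\ \hline
Flexible & Both & $G_{1/c}(x,t,b-c)+c$ & \ref{thm:fx} & $G_{c}(x,t,b+c)-c$ & \ref{thm:fxlow}\\ \hline
\end{tabular}
\caption{Our bounds on the number of stages. The function $G_a$ is $F$ with $at^2$ in place of $P(t,b)$.}
\end{table}

\section{The Staged Assembly Model}\label{sec:model}

We use the model of~\cite{CMS}.

\textbf{Tiles and assemblies.}
A \emph{tile type} is a unit square with a glue on each side.
Tiles do not rotate.
Each glue has a non-negative integer strength, and the \emph{null} glue has strength zero.
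Equal glues on touching sides form a bond of that strength.
With \emph{flexible} glues, used only in Section~\ref{sec:flex}, every pair of glues has its own strength.

An \emph{assembly} is a finite placement of tiles on $\mathbb Z^2$, up to translation.
It is \emph{stable} at temperature $\tau$ if every cut breaks bonds of total strength at least $\tau$.
Two assemblies \emph{combine} if some disjoint translates of them have a stable union.

\textbf{Bins and staged systems.}
A bin has a set of initial assemblies.
Its \emph{produced} assemblies are the closure of this set under combination.
A produced assembly that combines with no produced assembly is \emph{terminal}, and the terminal assemblies are the \emph{output} of the bin.
We require \emph{unique production}: in every bin, each produced assembly is part of a terminal one.
This is automatic when finitely many assemblies are produced, as in all our constructions.

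A bin of stage~1 starts with a set of tile types.
A bin of a later stage starts with the outputs of those bins of the preceding stage that the mix graph joins to it.
The output of the system is the union of the outputs of the last stage.
The system \emph{assembles} a shape if its output is nonempty and consists of assemblies of that shape.
Our constructions have $\tau=2$ and output a single assembly.
Our lower bounds hold for each fixed $\tau$, with constants depending on $\tau$.

\textbf{Shapes.}
A \emph{shape} is a finite connected set of cells, up to translation.
Scaling it by $k$ replaces each cell by a $k\times k$ block.
A shape is \emph{primitive} if it does not arise by scaling with $k\ge2$.
We write $K(S)$ for the length of a shortest program that lists the cells of $S$ on a fixed universal machine.

\textbf{Conventions.}
A glue is \emph{strong} if it has strength 2 and \emph{weak} if it has strength 1.
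The integers $0,1,2,\dots$ are names of weak glues.
Unless stated otherwise, the boundary of an assembly that we design has the \emph{default} glues: $0$ on north and east edges, and null on south and west edges.
Assemblies that cannot combine can be \emph{stored} until needed, at the cost of one bin per stage.
We use two elementary facts.

\begin{itemize}
\item[(A)] A \emph{piece} is a polyomino with its own tile type in each cell and its own strong glue on each interior edge.
Every such bond forces the correct relative position.
So the tile types of several pieces whose boundary glues cannot bind output exactly those pieces, in one bin and one stage.
\item[(B)] A \emph{weak tile type} has four weak glues.
We write it as $(p,q)\to(p',q')$, where $p,q,p',q'$ are its west, south, east and north glues, and call $(p,q)$ its \emph{input pair}.
Suppose that no initial assembly of a bin, other than single weak tiles, exposes a weak glue to the south or west.
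By induction the same holds for all produced assemblies.
Hence a weak tile attaches only where both glues of its input pair are offered, and weak glues cause no other combination.
\end{itemize}

\section{Key Lemmas}\label{sec:key}

The lower bounds come from Lemma~\ref{lem:low} and the upper bounds from Lemma~\ref{lem:pad}.
We first count tile sets.

\begin{lemma}\label{lem:count}
Up to renaming of glues, a set of $t$ tile types with strengths at most $\tau$ can be described in $3t\log t-4t\log\log t+\BO{t}$ bits.
\end{lemma}

\begin{proof}
Regard glues on horizontal edges as different from glues on vertical edges, and null as a glue like any other.
Let there be $g\le4t$ glues.
While some tile type has an unnumbered glue, add such a type to a list and give its new glues the next numbers.
Whenever possible, choose a type that also has a previously numbered glue, and make that number, its \emph{anchor}, as small as possible.
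A numbered glue that is unavailable as an anchor never becomes available again, so the anchors are non-decreasing.

The list has $k\le\min(g,t)$ types.
At most $g/2$ of them have no anchor, since each of those introduces at least two glues.
Of the $4k$ listed sides, $g$ are first occurrences of a glue and at least $k-g/2$ are anchors.
At most $3k-g/2$ other sides remain.

There are $2^{\BO{t}}$ choices for $g$, $k$, the classification of sides, the anchors and the strengths.
The other sides have at most $g^{3k-g/2}$ values.
The set of unlisted types has at most $g^{4(t-k)}/(t-k)!\le e^tg^{4(t-k)}t^{k-t}$ values.
Since $(t/g)^k\le e^{tk/g}\le e^t$, the number of tile sets is at most $2^{\BO{t}}\max_g g^{4t-g/2}t^{-t}$.
For $g=\theta t/\log t$,
\[
\log\bigl(g^{4t-g/2}t^{-t}\bigr)=3t\log t-4t\log\log t+\bigl(4t\log\theta-\tfrac g2\log g\bigr).
\]
The last bracket is at most $0$ if $\theta\le1$.
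Otherwise $\log g\ge\frac12\log t$ for large $t$, and the bracket is at most $t(4\log\theta-\theta/4)=\BO{t}$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $t$ and $b$ be sufficiently large.
If a system with at most $t$ tile types, at most $b$ bins, and $s$ stages assembles a shape $X$ with $K(X)\ge x-\log x$, then $s\ge F(x,t,b+c)-c$.
\end{lemma}

\begin{proof}
We may assume that $x\ge4$, so $K(X)\ge x/2$, and that there are exactly $t$ tile types, some possibly unused.
Delete the bins with no path to the last stage.
By unique production, every produced assembly is now part of an output assembly, so it has at most $|X|$ tiles.
The system can therefore be simulated in finite time, and $X$ is computable from it.

Starting from stage~1, merge bins of the same stage that have the same set of predecessors (or of tile types).
Each stage is then a family of distinct subsets of the preceding stage (or of the tile set), which we order lexicographically.
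Put $t_0=t$ and $t_{i+1}=2^{t_i}$.
Stage $i$ has at most $t_i$ bins, and its characteristic vector describes it in $t_i$ bits.

Let $j$ be the largest index with $t_j\le\min(x,b)$, or $0$ if there is none.
Then $j\ge\Delta(x,t,b)-1$.
Also $s\ge j$.
Indeed, the whole system has a description of $\BO{t_s^2}$ bits, so $x=\BO{t_s^2}$, and hence $x<t_{s+1}$ because $t$ is large.

Let $u=s-j+1$.
Write $t,b,j,u$ in unary and describe the tile set by Lemma~\ref{lem:count}.
If $j\ge1$, the first $j$ stages take at most $2t_j\le2b$ bits.
If $j=0$, the first stage takes $tb$ bits.
Every later stage is a family of at most $b$ subsets of a $b$-element set.
There are at most $(e2^b/b)^b$ such families, so $Q(b)+2b$ bits suffice.
Altogether
\[
x-\log x\le P(t,b)+uQ(b)+\BO{t+ub}.
\]
The right side is $\BO{(t+ub)^2}$, so $\log x=\BO{t+ub}$.
For a suitable $c$ we obtain $x\le P(t,b+c)+uQ(b+c)$.
The claim follows from $s=u+j-1$ and $\Delta(x,t,b+c)\le\Delta(x,t,b)+1$.
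\end{proof}

As in~\cite{CMS}, the upper bounds first build a pad that holds a description of the target.
Our pads are large and hold it in encoded form.

\begin{definition}[Pad]
A \emph{pad with word $y$} is a stable rectangular assembly of width and height at least $4$ with null glues on its south and west sides.
Its north side reads $\triangleright\,y\,\triangleleft$ from west to east, and its east side reads $0\cdots0\,\triangleleft$ from north to south.
The glue $\triangleright$ is strong, $\triangleleft$ is weak, and $y$ is a word over the weak glues $\{0,\dots,27,\mathtt a,\mathtt b,\mathtt c,\mathtt d\}$.
\end{definition}

\begin{lemma}\label{lem:pad}
There is a polynomial-time algorithm $D$ with the following property.
For all sufficiently large $x,t,b$ and every $Y\in\{0,1\}^x$, some $\tau=2$ system with at most $t$ tile types, $b$ bins and $F(x,t,b-c)+c$ stages outputs a single pad, of width $w$ and height $h$, from whose word $D$ computes $Y$ and $h$.
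Here $h$ is even, $w$ has any prescribed parity, $w\ge h+2$, and $\log w=\BO{x/b+\log x}$.
\end{lemma}

\begin{proof}
Replacing $t$ and $b$ by $\min(t,x)$ and $\min(b,x)$ affects the claimed bounds only through their constants, so assume $t,b\le x$.
Each stage has $\BO{1}$ \emph{control bins}, which prepare and store parts, and $B=b-\BO{1}$ \emph{working bins}.
Let $\ell=\lceil\log B\rceil$.
The construction has a parameter $R\ge2$ and three steps.
\begin{itemize}
\item Step~1 stores $P(t,b)-\BO{t+b^2}$ bits in the tile types and their assignment to bins, using five stages (Lemma~\ref{lem:heads}).
If $t<b$ it stores nothing, which meets the same bound because then $P(t,b)=\BO{b^2}$.
\item Step~2 stores $(R-2)(B-1)(B-\ell-1)\ge(R-2)\,Q(b-c)$ bits in the mix graph, using $R+1$ stages (Lemma~\ref{lem:keys}).
\item Step~3 gathers the results into a pad from which the stored bits can be read, with $\log w=\BO{\ell R+\log t}$.
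The whole system then has $R+\Delta(x,t,b)+\BO{1}$ stages (Lemma~\ref{lem:rack}).
\end{itemize}
Take the least $R\ge2$ that gives room for $x+1$ bits, and store $Y10\cdots0$.
Since $P(t,b-c)=P(t,b)-ct$, a large enough $c$ gives
\[
R\le\frac{(x-P(t,b-c))^+}{Q(b-c)}+\BO{1}.
\]
This is the bound on stages.
It also gives $R=\BO{1+x/b^2}$ and hence the bound on $w$.
\end{proof}

\section{Pad Construction}\label{sec:pad}

Sections~\ref{sec:jig} and~\ref{sec:walk} provide two tools, one for saving tile types and one for computing.
Sections~\ref{sec:step1}--\ref{sec:step3} carry out the three steps, with $B$, $\ell$ and $R$ as above.

\subsection{Jigsaw blocks}\label{sec:jig}

Fix a finite set of \emph{passive} glues, including $0$ and null, and an integer $\kappa\ge3$.
All other glues are \emph{active}.
Call a staged system \emph{rigid} if the following hold.
\begin{enumerate}
\item Active glues are strong, and no two passive glues in the system can bind.
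\item The active glues have a $\kappa$-coloring in which no tile type has equal colors on opposite sides.
\item Every produced assembly is \emph{clean}, meaning that no active glue touches a different glue.
\end{enumerate}
A passive glue other than $0$ and null is a \emph{tag}.
For each tag and each direction it faces, we fix one end of the edge that carries it.
A \emph{$\lambda$-enlargement} of an assembly has the same shape scaled by $\lambda$.
Each exposed tag appears once, at its fixed end of the enlarged edge, and all other exposed glues are the defaults.

\begin{lemma}\label{lem:jig}
Let $t<b$ be sufficiently large.
A rigid system with at most $\log^3b$ active glues can be replaced by a system with at most $t/2$ tile types and the same mix graph, preceded by $\log^*b-\log^*t+1$ new stages of at most $b/2$ bins each.
The outputs of corresponding bins are in bijection.
For one odd $\lambda\le b$, every output assembly with no exposed active glue corresponds to a $\lambda$-enlargement of itself.
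\end{lemma}

\begin{proof}
We show that one new stage reduces $g$ active glues to $\BO{\log^2g}$.
Give each active glue a distinct code $z\in\{0,1\}^k$, where $k=\lceil\log g\rceil$, and let $\mu=2k+5$.
Replace a tile type $\theta$ by a block $J(\theta)$, obtained from the square $\{0,\dots,\mu-1\}^2$ as follows.
\begin{itemize}
\item An active east glue with code $z$ adds the bumps $(\mu,2i+z_i)$ for $1\le i\le k$.
An active west glue with code $z$ removes the cells $(0,2i+z_i)$, leaving dents.
North and south glues are treated likewise, with the coordinates exchanged.
\item There are $\kappa$ new strong glues called \emph{binders}, one for each color.
A side with an active glue carries the binder of its color at position $0$.
\item A tag moves to its fixed end of its side.
All other boundary edges have default glues.
\item Each interior edge has a strong glue that names its position in the block.
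\end{itemize}
The new stage has one bin for each $\theta$, containing the tile types of $J(\theta)$.
Binders cannot bind in this bin, by condition~2.
As in (A), its output is $J(\theta)$.
Each old first-stage bin now receives the blocks of its former tile types.

For a clean assembly $A$, let $J(A)$ consist of the blocks of its tiles, placed on the grid of side $\mu$.
These blocks are disjoint.
Indeed, each bump enters a matching dent or an empty grid square, and bumps entering one square from the west and from the south do not meet.
No bump occupies a corner of a grid square, so each binder meets an equal binder or an empty cell.
Thus $J(A)$ is clean, and it is stable if $A$ is.

We claim that a bin whose initial assemblies are replaced by their images under $J$ produces exactly the images of what it produced before.
If produced assemblies $A$ and $A'$ combine, their union is clean, so $J(A)$ and $J(A')$ combine into its image.
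Conversely, suppose $J(A)$ and $J(A')$ combine.
Some pair of binders bonds, which aligns the two grids.
Each block contains its center cell, so the corresponding translates of $A$ and $A'$ are disjoint.
At the bonded side, $k$ bumps fit into $k$ dents, so the two codes are equal.
Hence $A$ and $A'$ combine in this position.
This proves the claim, and shows that terminal assemblies correspond.
It applies to every bin by induction on the stages.

The new system is rigid.
For condition~2, color an interior edge between columns (or rows) $i$ and $i+1$ by the parity of $i$, and give all binders a third color.
There are at most $2(\mu+1)^2+\kappa=\BO{\log^2g}$ active glues.
If $A$ exposes no active glue, then $J(A)$ is a $\mu$-enlargement of $A$.

Now iterate.
Let $y_0=\log b$ and $y_{i+1}=\max(\log y_i,\log t)$.
Since $t$ is large, there are at most $y_i^3$ active glues after $i$ rounds, and so $\BO{y_i^{12}}$ tile types.
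Each new stage therefore has at most $b/2$ bins.
After $\log^*b-\log^*t+1$ rounds we have $y_i=\log t$, and at most $t/2$ tile types remain.
The total scale $\lambda$ is a product of at most $\log^*b$ odd numbers of size $\BO{\log\log b}$, so $\lambda\le b$.
\end{proof}

\subsection{Walkers}\label{sec:walk}

A \emph{walker} is a deterministic finite automaton that starts at the glue $\triangleright$ of a pad and places tiles on empty cells, one at a time, in straight \emph{lines} of at least three cells.
The two long sides of a line are its \emph{back} and its \emph{front}.
The walker enters the first cell of a line from the back.
At each later cell it reads the \emph{data glue} shown at the back by an earlier tile or by the pad.
It may write data glues along the front and at the two ends of the line; sides with nothing written are null.
At the last cell it halts or starts a new line by one of two turns:
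\begin{itemize}
\item a \emph{front turn}: leave through the front and run back along the old line;
\item an \emph{end turn}: leave through the end and run in the direction of the old line's back.
\end{itemize}
Data glues are weak, except that a north-facing data glue that the walker never reads may be strong.

A walker is implemented by finitely many tile types.
Each move to the next cell is a \emph{control glue}.
It records the state, the direction, the back side, and whether the cell being left is the first of its line.
Control glues are weak within a line and strong between lines, and $\triangleright$ is the first one.
The \emph{inputs} of a tile are its incoming control glue and the data glue it reads, if any.
They have total strength 2 and determine the tile type.
Its other glues, and those exposed by the pad, are \emph{outputs}.
Data written towards the south or west uses a separate copy of the alphabet, so every new bond joins an output to an input.
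Each of these tile types can be stored in a bin of its own.

\begin{lemma}\label{lem:walk}
Suppose a walker grows a pad $A_0$ through the assemblies $A_1,\dots,A_k$ and halts.
Then the bin containing $A_0$ and the tile types that the walker placed outputs only $A_k$.
\end{lemma}

\begin{proof}
Call the last tile of a line together with the first tile of the next a \emph{turn domino}.
We show that every produced assembly is a single tile, a turn domino of $A_k$, or some $A_i$.

Two single tiles can combine only through a strong control glue.
That glue determines the second tile, so the result is a turn domino of $A_k$.
A turn domino exposes no strong glue that can bind, and it shares at most one edge with a single tile, so these do not combine.

Two turn dominoes could combine only side by side, with both shared edges bonded.
One of them would then have an input on the shared side.
For both kinds of turn, the only long side of the domino with an input is the side on which the control glue leaves the first tile of the new line.
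The other domino would thus contain the second tile of a line.
This is impossible, since lines have at least three cells.

Each $A_i$ exposes only outputs, so no two of them combine.
A single tile or turn domino exposes inputs of total strength 2, all on one tile and including a control glue.
To attach to $A_i$ it must match all of them.
But $A_i$ exposes just one control glue, and $A_k$ exposes none.
So the result is $A_{i+1}$ or $A_{i+2}$.
Finally, every listed assembly other than $A_k$ takes part in such an attachment and is not terminal.
\end{proof}

\begin{lemma}\label{lem:tm}
Let $M$ be a one-tape Turing machine that outputs, on three tracks, a word $y$, an integer $v\ge0$ in binary and an integer $d\ge2$ in unary.
There is a walker with the following behavior.
Given a pad of width $w$ and height $h$ on whose word $M$ halts in $T$ steps, it builds a rectangle of width $w+2k$ and height $h+2k+d$, where $k=\max(T+1,v)$.
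The north side reads $y0\cdots0$ between two prescribed end glues, and the other sides are as in a pad.
If $d$ is odd, the last line runs east along the top row.
\end{lemma}

\begin{proof}
The tape is kept on the north side.
A \emph{round} consists of four lines: east along the top, south along the east side, north again, and west along the top.
They are followed by an end turn, a front turn, an end turn and a front turn, respectively.
End markers in the data tell each line where to stop, and the east side keeps the form $0\cdots0\,\triangleleft$.
A round adds two rows, two columns and two blank tape cells.

In each round the walker crosses the tape once in each direction.
It performs one step of $M$, unless $M$ has halted.
Going east it also increments a binary round counter on a further track, and going west it compares the counter with $v$.
These are finite-state operations.
The rounds end with the first one that began with $M$ halted and in which the counter is at least $v$.
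The walker then lays $d$ rows joined by front turns, erasing one unary digit of $d$ in each, and writes the required glues on the last.
\end{proof}

\subsection{Step 1: encoding via tile types and their assignment to bins}\label{sec:step1}

This step leaves a nonempty set of \emph{heads} in every working bin.
A head lies in rows $0,\dots,4$, numbered upwards.
It has the strong south glue $\sigma$ in row~0 of its first column, and the strong east glue $\phi_1$ in row~1 of its last column.
It is \emph{marked} if it has north glue $1$ in row~4 of its last column.

If $t<b$, every working bin builds the same head, a marked column of height~5.
In that case we put $m=0$, and the only weak tile type is the \emph{helper} $(0,0)\to(0,0)$.
For the rest of this subsection let $t\ge b$.

\paragraph{Weak tile types.}
Let $g=2^m$ with $t/(2\log t)<g\le t/\log t$.
We use the weak glues $0,\dots,g-1$ and three operations modulo $g$: $I(p)=p$, $A_0(p)=2p$ and $A_1(p)=2p+1$.
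For $e\in\{0,1\}$ and operations $o,o'$, introduce the \emph{instructions} $[o,o']_e$, $[o]_e$ and $\uparrow_e$.
Identify these 26 instructions with the glues $2,\dots,27$.
The \emph{helpers} are the following types, for all $p<g$:
\begin{align*}
H_e:\quad&(p,[o,o']_e)\to(o(p),[o']_e),\qquad (p,[o]_e)\to(o(p),0),\qquad (p,\uparrow_e)\to(0,p);\\
H_*:\quad&(p,0)\to(\lfloor p/2\rfloor,\;p\bmod2),\qquad (0,q)\to(q,0)\quad\text{for $q=1$ and $28\le q<g$.}
\end{align*}
There are fewer than $28g$ helpers.
The non-weak tile types of all three steps will number $\BO{\ell+m}=\BO{\log t}$.
The remaining $t'=t-\BO{t/\log t}$ types are weak \emph{data types}, with all four glues in $[g/2,g)$.

Each glue of a data type has $m-1$ free bits.
The first $\lceil\log t'\rceil$ free bits of its input pair hold its serial number, so all weak types have distinct input pairs.
Its other free bits store information.
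This stores
\[
t'\,(4m-4-\lceil\log t'\rceil)=t\,(3\log t-4\log\log t)-\BO{t}
\]
bits.
Working bin $j\in\{0,\dots,B-1\}$ of stage~1 receives a set $T_j$ of weak types.
The set $T_0$ contains all of them.
The other sets are arbitrary, and may contain helpers as well as data types.
They store $(B-1)(t-\BO{\log t})=tb-\BO{t+b^2}$ further bits, for a total of $P(t,b)-\BO{t+b^2}$.

\paragraph{Pieces.}
A \emph{digit} of value $v\in\{0,1\}$ has two adjacent cells in row~1 and one cell in row~0, below the first if $v=0$ and below the second if $v=1$.
We form two kinds of chain, joined from west to east through row~1.
\begin{itemize}
\item \emph{Label} $j$ is a column in rows 0--1 with south glue $\sigma$, followed by $\ell$ digits spelling $j$.
It ends in a strong east glue $\psi$.
\item \emph{Base} $(e,p,q)$, for $e\in\{0,1\}$ and $p,q<g$, starts with a column in rows 1--3 with west glue $\psi$ in row~1.
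Then come $2m+1$ digits spelling $e$, $p$ and $q$, most significant bits first.
It ends with one cell that has north glue $\uparrow_e$ and a strong east glue $\chi$.
The first row-1 cell of a digit of value $v$ has north glue $[I,A_v]_e$ if the digit belongs to $p$, and $[A_v,I]_e$ if it belongs to $q$.
All other row-1 cells of its digits have north glue $[I,I]_e$.
\end{itemize}
The strong glue at each junction is particular to the kind of chain, to the position, and to $e$.
So $\BO{\ell+m}$ tile types suffice.
A bin with one digit for each position builds one chain, and a bin with both digits for some positions builds all the resulting chains.

Number the columns so that a base ends in column $0$, and call the cell $(0,3)$ the \emph{site}.
There are two \emph{tails}, each a piece with west glue $\chi$ at $(1,1)$ and east glue $\phi_1$ at $(2m+2,1)$.
\begin{itemize}
\item The \emph{plug tail} consists of rows 1--3 of columns $1,\dots,2m+2$, and the site.
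\item The \emph{reading tail} consists of rows 1--2 of those columns, and the cells $(2m+2,3)$ and $(2m+2,4)$.
It has north glue $[I]_0$ in columns $1,\dots,m$, north glue $\uparrow_0$ in column $m+1$, and the mark $1$ in its last column.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{minipage}{0.62\textwidth}
\begin{verbatim}
row 4   . . . . . . . . . . . . . . . . . T
row 3   # h h h h h h h h h h * . . . . . T
row 2   # h h h h h h h h h h h T T T T T T
row 1   # # # # # # # # # # # # T T T T T T
row 0   . # . . # # . . # . # . . . . . . .
\end{verbatim}
\end{minipage}
\caption{A base (\texttt{\#}) with helpers (\texttt{h}), its site (\texttt{*}) and a reading tail (\texttt{T}), drawn for $m=2$.}
\end{figure}

\begin{lemma}\label{lem:heads}
In five stages, working bin $j$ can be made to output exactly one head for each triple $(e,p,q)$, with digits spelling $j,e,p,q$.
This head is marked if and only if some type in $T_j\cup H_e$ has input pair $(p,q)$, and then that type occupies its site.
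\end{lemma}

\begin{proof}
Fact (B) applies in every bin below.

\emph{Stage 1.}
Working bin $j$ builds label $j$, to which the tiles of $T_j$ cannot attach.
For each $e$, a control bin builds all bases $(e,p,q)$.

\emph{Stage 2.}
Mix the bases of index $e$ with $H_e$.
Rows 2 and 3 fill from west to east, each starting with the value $0$.
Row~2 applies the first operation of each instruction and passes the second to row~3.
Thus row~2 accumulates $q$ and shows it to the north in column $0$, while row~3 accumulates $p$.
The site is offered the pair $(p,q)$, and is filled exactly when this is the input pair of a type in $H_e$.
In particular, no single tile of $H_e$ is terminal.
Call the outputs \emph{holders}.

\emph{Stage 3.}
Add all holders to every working bin.
Each holder gains the label.
The site is the only empty cell with neighbors to both the west and the south, and it accepts the type of $T_j$ with input pair $(p,q)$, if there is one.
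Since $H_0$ and $H_1$ are disjoint, every weak type has a holder whose site is empty and accepts it.
So no single tile is terminal.

\emph{Stages 4 and 5.}
Add the plug tail, which attaches exactly to the holders with an empty site.
Then add the reading tail, which attaches to the rest.
Both tails are used up, because the site is empty for $(p,q)=(1,1)$ and full for the input pairs of $H_e$.
\end{proof}

Consequently, $T_j$ contains a type with input pair $(p,q)$ exactly when both heads $(j,0,p,q)$ and $(j,1,p,q)$ are marked.
The two copies of the helpers are what allow the helpers themselves to carry bits.
The next lemma exposes the east and north glues of the data types.

\begin{lemma}\label{lem:fill}
Place a head with a floor of glues $0$ below row~0 and a wall of glues $0$ to its west.
The helpers fill all its empty cells in rows 0--4, without offering any new glue but $0$ to the east of its last column.
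The north glues of row~4 lie in $\{0,\dots,27\}$.
If the site holds a data type, they spell its north and east glues in binary.
\end{lemma}

\begin{proof}
Every empty cell is offered $(0,0)$, except near a reading tail.
There, let the tile in the site have east glue $p'$ and north glue $q'$.
In row~3 the value $p'$ passes through columns $1,\dots,m$ and is shown to the north in column $m+1$.
The other new tiles of row~3 show $0$ to the north.

So row~4 is offered $(0,q')$ in column $0$.
For every $q'$ this is the input pair of a helper, whose north glue is below $28$.
The next $m$ tiles halve its east glue down to $0$ and show its bits.
The same happens to $p'$ from column $m+1$ on.
For a data type, the two values spelled are $q'$ and $p'$.
\end{proof}

\subsection{Step 2: encoding via the mix graph}\label{sec:step2}

Call the working bins at the end of Step~1 \emph{layer $0$}, and those of the next $R$ stages \emph{layers $1,\dots,R$}.
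Each layer has $\ell$ \emph{special} bins, numbered $r=1,\dots,\ell$.
Its other $B-\ell$ bins are \emph{ordinary}.
They are named by distinct nonempty sets $Z\subseteq\{1,\dots,\ell\}$, the same in every layer and including all singletons.
The bin $\{1\}$ is the \emph{hub}.
The following edges join each layer to the next:
\begin{itemize}
\item from special bin $r$ to special bin $r$, and to every ordinary bin $Z$ with $r\in Z$;
\item from the hub to every bin, and from every ordinary bin to the hub.
\end{itemize}
For $1\le i\le R-2$, each of the other $(B-\ell-1)(B-1)$ possible edges from an ordinary bin of layer $i$ to a bin of layer $i+1$ stores one bit, by being present or absent.

The \emph{trace} of a path starting in layer $0$ is the sequence $Z_1,Z_2,\dots$ of names of its bins in layers $1,2,\dots$, with $\emptyset$ standing for any special bin.
A path from layer $0$ is \emph{complete} if it ends in an ordinary bin of layer $R$.
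Every bin of layer $0$ starts a complete path.

The traces of complete paths determine the stored bits.
An edge from $Z$ in layer $i$ to an ordinary bin $Z'$ is present exactly when some trace has $(Z_i,Z_{i+1})=(Z,Z')$.
An edge from $Z$ to special bin $r$ is present exactly when some trace has $(Z_i,Z_{i+1},Z_{i+2})=(Z,\emptyset,\{r\})$.

\paragraph{Pieces.}
All glues named here are strong, and the subscript $i$ on a glue is read modulo~2.
\begin{itemize}
\item \emph{Stick} $(r,i)$ is a row of $2i$ cells, with north glue $\rho_r$ on its first cell and east glue $\pi_i$.
\item \emph{Open bar} $(r,i)$ is a row of $2i+2$ cells, with west glue $\alpha_r$, east glue $\gamma_{r,i}$, and south glue $\rho_r$ on its second cell.
\item \emph{Shut bar} $(r,i)$ is the same, except that instead of $\rho_r$ it has two further cells, below its first two.
\item The $\ell+1$ \emph{joints} of layer $i$ are columns in rows 0--1.
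Their west and east glues, in row~1, are $(\phi_i,\alpha_1)$, then $(\gamma_{r,i},\alpha_{r+1})$ for $1\le r<\ell$, and $(\gamma_{\ell,i},\phi_{i+1})$.
\end{itemize}
Only the sticks and bars with $i=1$ are pieces.
Later ones arise by attaching \emph{extenders}, which are horizontal dominoes with west and east glues $(\pi_i,\pi_{i+1})$ or $(\gamma_{r,i},\gamma_{r,i+1})$.
So $\BO{\ell}$ tile types suffice.

One control bin holds the open bars and one holds the shut bars, and each receives the appropriate extenders once per layer.
Special bin $r$ builds stick $(r,1)$ in stage~1.
It cannot bind to anything during Step~1.

The joints and bars of layer $i$ form a chain, the \emph{frame} of layer $i$, with the bars in row~1.
For $Z\ne\emptyset$, the \emph{$Z$-frame} has open bars and carries the sticks $(r,i)$ with $r\in Z$.
The \emph{$\emptyset$-frame} has shut bars.
Every bin of layer $i\ge1$ receives the joints of layer $i$.
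Ordinary bins also receive the open bars.
Special bins receive the shut bars and the extender $(\pi_i,\pi_{i+1})$.

\begin{figure}[ht]
\centering
\begin{minipage}{0.55\textwidth}
\begin{verbatim}
row 1   J B B B B B B J B B B B B B J
row 0   J . S S S S . J . . . . . . J
\end{verbatim}
\end{minipage}
\caption{The $\{1\}$-frame of layer 2 for $\ell=2$, made of joints, bars and one stick. The sticks of later layers are too long for the empty compartment.}
\end{figure}

A last \emph{closing bin} receives the ordinary bins of layer $R$ and the following pieces: for each $r$, a horizontal domino with north glue $\rho_r$ on its second cell, and three single tiles with west glues $\pi_0$, $\pi_1$ and $\phi_{R+1}$.

\begin{lemma}\label{lem:keys}
The closing bin outputs exactly the following \emph{keys}.
For each complete path and each head in its first bin, there is a key consisting of that head, the frames given by the trace of the path, and closing pieces on all exposed glues $\rho_r$, $\pi_i$ and $\phi_{R+1}$.
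\end{lemma}

\begin{proof}
We show by induction that a bin of layer $i$ outputs exactly the following.
For every path to it from layer $0$ and every head at the start of that path, it outputs the head followed by the $i$ frames of the trace.
Special bin $r$ also outputs stick $(r,i+1)$.
This is true for $i=0$.

A bin of layer $i\ge1$ thus receives heads with $i-1$ frames, each ending in $\phi_i$.
The edge from the hub ensures that there is at least one.
Ordinary bin $Z$ receives exactly the sticks $(r,i)$ with $r\in Z$, and special bin $r$ receives only stick $(r,i)$.

Nothing attaches inside a frame of an earlier layer $k<i$.
To see this, number the cells below one of its bars $1,\dots,2k+2$, so that the next joint is at $2k+3$.
A stick $(r,i)$ would occupy $2,\dots,2i+1$ and overlap that joint.
A stick already present ends at $2k+1$, so an extender would also overlap the joint.

Consider the remaining matches between glues.
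They join the new joints and bars in order, join the first joint to an incoming $\phi_i$, and attach a stick to its open bar (in an ordinary bin) or to the extender (in a special bin).
None of these is obstructed.
The bin has no west-facing $\phi_{i+1}$ or $\pi_{i+1}$ exposed, so growth stops there.
Every produced assembly is therefore part of one of the claimed outputs, and every proper part can grow.
This completes the induction.

In the closing bin, a domino fills cells $1,2$ below each open bar without a stick.
Single tiles fill the cell after each stick and cover the final glue.
All closing pieces are used up, since $R\ge2$, $\ell\ge2$, and every singleton occurs in every position of some trace.
\end{proof}

Below the $r$th bar of its $i$th frame, a key contains cell $3$ but not cell $1$ if $r\in Z_i$, and cell $1$ but not cell $3$ otherwise.
Together with the digits of the head, this gives $L\le\ell(R+1)+2m+1$ pairs of positions in row~0, the same for all keys.
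Each key occupies exactly one position of each pair.
We call these $L$ bits its \emph{address}.
The address determines the head and the trace, so distinct keys have distinct addresses.
All keys have the same width, and $\sigma$ is the only non-null glue they expose to the south or west.

\subsection{Step 3: collecting the keys}\label{sec:step3}

A \emph{ruler} is a rectangle of height 5 whose north side reads $\triangleright\,\mathtt a^\ell\mathtt b^m\mathtt c^R\mathtt d^{\nu}$ followed by one more glue.
We choose $\nu\in\{12,13\}$ so that its width $N$ has the parity prescribed for the pad.
We need three assemblies.
\begin{itemize}
\item The \emph{seed} is a ruler that is a pad.
\item The \emph{west post} is a ruler with last glue $0$ and a strong south glue $\sigma_W$ in its first column.
\item The \emph{east post} is a column of height 5 with north glue $\triangleleft$ and a strong south glue $\sigma_E$.
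\end{itemize}
Each ruler grows in a control bin, alongside Step~2.
It starts as one piece, gains one $\mathtt c$-column per stage from two pieces with alternating junction glues, and is completed by one more piece.
This takes $\BO{\ell+m}$ tile types.

\begin{lemma}\label{lem:rack}
A system with at most $t$ tile types, $b$ bins and $R+(\log^*b-\log^*t)^++\BO{1}$ stages carries out Steps 1 and 2 and outputs a single pad of width $w$ and height $h$.
The stored bits and $h$ are computable from its word in polynomial time.
Moreover $h$ is even, $w\equiv N\pmod2$, $w\ge h+2$ and $\log w=\BO{\ell R+\log t}$.
\end{lemma}

\begin{proof}
If $t\ge b$, we have reserved enough tile types for all pieces, and we put $\lambda=1$.

If $t<b$, the system that builds the keys, the seed and the posts is rigid, with $\BO{\log b}$ active glues.
Its tags are $\triangleright,\triangleleft,1,\mathtt a,\mathtt b,\mathtt c,\mathtt d$, which face only north or east, and $\sigma,\sigma_W,\sigma_E$, which face only south.
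No tile type has the same active glue on opposite sides, and every active glue except $\pi_0,\pi_1$ occurs on $\BO{1}$ types, so a greedy coloring gives condition~2.
In the assemblies described above, each active glue is matched or faces an empty cell, which gives condition~3.
Fix the east end for $\sigma_E$ and for north-facing $\triangleleft$, the south end for east-facing $\triangleleft$, and the west end for all other tags.
Lemma~\ref{lem:jig} now supplies $\lambda$-enlargements of the keys, the seed and the posts.
We represent each enlarged address position by its southwest cell.

In both cases the keys lie in $5\lambda$ rows and have width $W=\BO{\lambda(m+\ell R^2)}$.
Five more stages complete the pad.
Apart from helpers, they use $\BO{1}$ tile types.

\emph{Stage 1: the rack.}
The word of the seed determines $\lambda,\ell,m,R,N$, and hence $W$ and the address positions.
For $z\in\{0,1\}^L$, let \emph{slot $z$} be the word of length $W$ that has $\sigma$ in its first position, a new strong glue $\beta$ in the $L$ address positions that a key with address $z$ leaves empty, and $0$ elsewhere.
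Apply Lemmas~\ref{lem:walk} and~\ref{lem:tm} to the seed, with $v=0$, $d=2$ and end glues $\sigma_W,\sigma_E$.
The word $y$ is $0^{\lambda N}$, then all slots in order, then $0^\lambda$.
Call the resulting rectangle the \emph{rack}.

\emph{Stage 2: bumps.}
Add a tile with south glue $\beta$.
It attaches above every $\beta$.

\emph{Stage 3: keys and posts.}
These can bind only to the rack, each by its one south glue.
The posts attach flush with the two ends of the rack.
A key avoids the bumps of slot $z$ exactly when its address is $z$.
So the only terminal assembly has every key in its own slot.

\emph{Stage 4: empty slots.}
Add a tile with south glue $\sigma$.
It covers $\sigma$ in each empty slot.
Such slots exist, since no key has $Z_R=\emptyset$.

\emph{Stage 5: filling.}
Consider the empty cells of the $5\lambda$ rows between the posts, row by row from west to east.
Outside the heads of Lemma~\ref{lem:fill}, each is offered $(0,0)$.
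By that lemma and (B), the helpers fill all these cells in exactly one way.
They cannot attach outside the resulting rectangle.
Add just the helper types that this filling uses, stored together in one control bin.
The only terminal assembly is a pad.

With $k$ as in Lemma~\ref{lem:tm}, we have $w=\lambda N+2k$ and $h=10\lambda+2k+2$.
So $h$ is even, $w\equiv N\pmod 2$, and $w-h=\lambda(N-10)-2\ge2$.
The rack is computed in time polynomial in $\lambda N+W2^L$, which gives the bound on $w$.

To decode, read the parameters from the top of the west post.
They give $h$ and the positions of the slots.
Each slot shows whether it holds a key with a marked head.
Every bin of layer $0$ has a marked head, so the addresses of these slots give the traces of all complete paths, and hence the bits of Step~2.
When $m>0$ they also give all marked heads, and hence the sets $T_j$.
The set $T_0$ gives the input pairs of all weak types, and Lemma~\ref{lem:fill} gives the other glues of the data types.
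All of this takes time polynomial in $w$.
\end{proof}

\section{Assembly of $n\times n$ Squares}\label{sec:sq}

Each of our two upper bounds applies one fixed walker to the pad of Lemma~\ref{lem:pad}.
By Lemma~\ref{lem:walk}, this costs one stage, $\BO{1}$ tile types, and $\BO{1}$ bins to store them.
Lowering $t$ and $b$ by constants lowers $P$ by $\BO{t+b}$ and $Q$ by $\BO{b}$, and changes $\Delta$ by $\BO{1}$.
These costs are therefore absorbed by increasing $c$.
There are finitely many targets with $x$ below any given constant, and for large $t$ each can be built as a single piece.
So we may also assume that $x$ is sufficiently large.

\begin{theorem}\label{thm:sq}
For all sufficiently large $t$ and $b$ and every positive integer $n$ with $x$ bits, some $\tau=2$ system with at most $t$ tile types, $b$ bins and $F(x,t,b-c)+c$ stages assembles the $n\times n$ square.
\end{theorem}

\begin{proof}
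Apply Lemma~\ref{lem:pad} to the binary expansion of $n$, with $w\equiv n\pmod2$.
Let $M$ run $D$ and output the empty word, $v=(n-w)/2$ and $d=w-h$.
Its running time $T$ is bounded by a fixed polynomial in $w$, and $\log w=\BO{x/b+\log x}$.
For sufficiently large $x$ and $b$, both $w$ and $T$ are thus at most $2^{x/2}$.
Since $n\ge2^{x-1}$, we get $v\ge T+1$.
Lemma~\ref{lem:tm} yields a rectangle of width $w+2v=n$ and height $h+2v+d=n$.
\end{proof}

\begin{theorem}\label{thm:sqlow}
For all but a fraction $4/x$ of the integers $n$ with $x$ bits, the following holds for all sufficiently large $t$ and $b$.
Every system with at most $t$ tile types and $b$ bins that assembles the $n\times n$ square has at least $F(x,t,b+c)-c$ stages.
\end{theorem}

\begin{proof}
There are $2^{x-1}$ such integers and fewer than $2^{x+1}/x$ programs shorter than $x-\log x$.
Lemma~\ref{lem:low} applies to every square that has no such program.
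\end{proof}

\section{Assembly of Scaled Shapes}\label{sec:sh}

Following the plan of Soloveichik and Winfree~\cite{SW07}, we compute the shape inside one square block and then grow the other blocks from it.
We visit the blocks along a Hamiltonian path, so that one walker suffices.

\begin{theorem}\label{thm:sh}
For all sufficiently large $t$ and $b$ and every shape $S$, some $\tau=2$ system with at most $t$ tile types, $b$ bins and $F(K(S),t,b-c)+c$ stages assembles a scaled version of $S$.
\end{theorem}

\begin{proof}
\emph{The route.}
Take a spanning tree of $S$ and cut every cell into four quarters.
For each side of a cell, consider the two quarters of that cell along it.
If no tree edge crosses the side, link them to each other.
Otherwise link each to the quarter facing it across the side.
Adding the cells one leaf at a time shows that the links form a single cycle through all quarters.

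Two opposite corners of each quarter are midpoints of sides of its cell.
Each of its two links crosses a side of the quarter at one of these corners.
So we can traverse the cycle by entering every quarter at one such corner and leaving at the opposite one.
Start with the southeast quarter of an easternmost cell.
It has a link through its north side at its northeast corner, and we leave by that link.

\emph{The first block.}
Apply Lemma~\ref{lem:pad} to a shortest program for $S$, with $w$ odd.
Let $M$ decode and run the program, compute the route, and output $v=0$, $d=w-h$ and a word of \emph{commands} specified below.
As $d$ is odd, the walker of Lemma~\ref{lem:tm} builds a square of odd side $\Lambda$ and reaches its northeast corner.
This square is the first quarter.
The walker makes a front turn instead of halting.

\emph{The other blocks.}
Up to rotation and reflection, the walker enters each further block from the south at its southwest corner.
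The south side shows a word of length $\Lambda$, whose first and last symbols are end markers (the first being represented by the incoming control glue).
The walker fills the block with $\Lambda$ rows joined by front turns, so that odd rows run east.
In row~1 it erases the first command it meets and remembers it.
Let $y_1\cdots y_\Lambda$ be the resulting word, which every row copies northwards.

Each odd row $i<\Lambda$ also ticks the first two unticked positions, which are $i$ and $i+1$.
It carries $y_i$ and $y_{i+1}$ to the east side, where they are written at the ends of rows $i$ and $i+1$.
The odd row that finds only the last position unticked is row $\Lambda$, and it ends at the northeast corner.
Ticks left by the previous block are ignored.

Read from this corner, the north and east sides both show $y_\Lambda\cdots y_1$.
The remembered command tells the walker to make a front turn, to make an end turn, or to halt.
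Either turn starts the next block in the situation just described.
Since the word is reversed each time, $M$ places the commands for blocks $2,4,\dots$ from the east inwards, and those for blocks $3,5,\dots$ from the west inwards.

The walker fills every quarter exactly once and halts.
The result has the shape $S$ scaled by $2\Lambda$.
\end{proof}

A lower bound in terms of $K(S)$ needs some restriction on $S$: a square of high complexity has scaled versions of low complexity.
Every shape is a scaling of a unique primitive shape, and primitivity is the only restriction we need.

\begin{theorem}\label{thm:shlow}
For all sufficiently large $t$ and $b$ and every primitive shape $S$, each system with at most $t$ tile types and $b$ bins that assembles a scaled version of $S$ has at least $F(K(S),t,b+c)-c$ stages.
\end{theorem}

\begin{proof}
Let $X$ be the assembled shape.
As $S$ is primitive, the scale factor is the greatest common divisor of the coordinate differences between corners of $X$.
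So $S$ is computable from $X$, and $K(X)\ge K(S)-\BO{1}$.
If $K(S)$ is large, Lemma~\ref{lem:low} applies with $x=K(S)$.
Otherwise the bound is trivial.
\end{proof}

\section{Flexible Glues}\label{sec:flex}

Flexible glues let $t$ tile types hold $\Theta(t^2)$ bits in their table of strengths~\cite{ACG05,CMS}.
The holders of Step~1 can read such a table directly.
Put
\[
G_a(x,t,b)=\frac{(x-at^2)^+}{Q(b)}+\Delta(x,t,b).
\]

\begin{theorem}\label{thm:fx}
With flexible glues, Theorems~\ref{thm:sq} and~\ref{thm:sh} hold with $G_{1/c}$ in place of $F$.
\end{theorem}

\begin{proof}
It suffices to store $\Omega(t^2)-\BO{b^2}$ bits in Step~1, so nothing changes when $t<b$.
For $t\ge b$, take $g=2^m$ with $t/64<g\le t/32$.
Replace the data types by the types $(\omega_q,q)\to(0,0)$ for $q\in[g/2,g)$, where the $\omega_q$ are new glues.
For $p,q\in[g/2,g)$, let the strength between $p$ and $\omega_q$ be $1$ if $p=q$, and an arbitrary bit otherwise.
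The glue $\omega_q$ binds nothing else.
There are at most $29g+\BO{\log t}\le t$ tile types.

Let every $T_j$ contain all helpers and data types.
For $p,q\in[g/2,g)$, a site offering $(p,q)$ accepts only data type $q$, and accepts it exactly when the strength between $p$ and $\omega_q$ is $1$.
Every data type is used up at the site $(q,q)$.
So the construction goes through, and the marks reveal $\frac g2(\frac g2-1)=\Omega(t^2)$ bits.
\end{proof}

\begin{theorem}\label{thm:fxlow}
With flexible glues, Theorems~\ref{thm:sqlow} and~\ref{thm:shlow} hold with $G_c$ in place of $F$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:low}, describe the tile set and its strengths, capped at $\tau$, in $\BO{t^2}$ bits.
The proof that $s\ge j$ is unchanged.
Since $tb\le t^2+b^2$, the final estimate becomes $x\le ct^2+(u+2)Q(b+c)$.
\end{proof}

\section{Conclusion}

With standard glues, the stage complexity of almost all squares and of all primitive shapes up to scale is $F(x,t,b)$, up to $\BO{1}$ bins and $\BO{1}$ stages.
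In particular, the additive term asked about in~\cite{CMS} is $(\log^*\min(x,b)-\log^*t)^+\pm\BO{1}$.
The results hold at every fixed $\tau\ge2$, since strong and weak glues can be given the strengths $\tau$ and $\lceil\tau/2\rceil$.

We leave two questions open.
For flexible glues we have not determined the coefficient of $t^2$.
Also, our pads do not have constant height, so the upper bound does not apply to the $\BO{1}\times n$ lines of~\cite{CMS19}.
Lemma~\ref{lem:low} does apply to them, and it would be interesting to know whether it is tight there too.

\end{document}
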